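\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}

\begin{document}
\title[Psc ends over negatively curved manifolds]{Positive scalar curvature ends over negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed spin manifold of odd dimension at least $5$ whose fundamental group is that of a closed oriented hyperbolic surface. We show that $Y\times[0,\infty)$ carries a complete metric of positive scalar curvature (psc) if and only if the $\alpha$-invariant of a fiber of its classifying map vanishes. No uniform positivity, decay rate, or boundary condition is imposed. The obstruction holds over closed negatively curved manifolds of any dimension, and comes from combining Hardy inequalities for harmonic measures with a count of von Neumann dimensions. As a consequence, no plane bundle over a closed negatively curved manifold of dimension $1$ or $2$ modulo $4$ admits a complete metric of non-negative scalar curvature.
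\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

The Dirac operator decides which closed simply connected spin manifolds of dimension at least $5$ carry a metric of positive scalar curvature (psc). Such a metric forces the $\alpha$-invariant to vanish by work of Lichnerowicz and Hitchin \cite{Hit}, and Stolz \cite{St} proved the converse. For the interior of a compact manifold with boundary, one first has to decide whether a complete psc metric exists near infinity.

\begin{question}\label{q:ends}
For which closed manifolds $Y$ does $Y\times[0,\infty)$ admit a complete psc metric?
\end{question}

\noindent Here completeness is meant in the sense of metric spaces, and nothing is required along $Y\times\{0\}$.

If the scalar curvature is bounded below by a positive constant, the index obstructions of closed manifolds persist, see \cite{GL83,CWY,Zei}. Without this bound, many of them disappear. For instance, a warped product gives a complete psc metric whenever $Y$ is a torus or a K$3$ surface, and Lott \cite{Lott} has given further examples on circle bundles. Obstructions are harder to come by. For surfaces, You-Zhang \cite{YZ} recently showed that open handlebodies of genus at least $2$ have no complete metric of non-negative scalar curvature. In the present paper, we identify an index obstruction which survives in higher dimensions, and we answer Question \ref{q:ends} for odd-dimensional spin manifolds with surface fundamental group.

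\begin{theoremA}
Let $\Sigma$ be a closed oriented surface of genus at least $2$. Let $Y^d$ be a closed connected spin manifold of odd dimension $d\geq5$, let $f:Y\to\Sigma$ be a smooth map inducing an isomorphism on $\pi_1$, and let $F$ be a regular fiber of $f$. The following are equivalent:
\begin{enumerate}
\item $Y\times[0,\infty)$ admits a complete psc metric;
\item $Y\times[0,\infty)$ admits a complete metric of non-negative scalar curvature;
\item $\alpha(F)=0$ in $KO_{d-2}$.
\end{enumerate}
Moreover, $(3)$ implies $(1)$ in every dimension $d\geq5$.
\end{theoremA}

For odd $d$, the group $KO_{d-2}$ is $\Z/2$ if $d\equiv3$ mod $8$ and is trivial otherwise. In particular, the $\alpha$-invariants of $Y$ and of the preimages of curves in $\Sigma$ play no role in Theorem A, though each of them obstructs uniformly positive scalar curvature.

The obstruction in Theorem A is a case of our second main result. Throughout, $B$ denotes a closed connected Riemannian manifold of dimension $k\geq2$ with negative sectional curvature. Given a smooth map $f:X\to B$, an \emph{$f$-spin structure} on $X$ is a spin structure on $TX\oplus f^*E$ for some vector bundle $E\to B$. Ordinary spin structures are the case $E=0$. Along a regular fiber of $f$ or of $f|_{\p X}$, both $f^*E$ and the normal bundle are trivialized, so the fiber inherits a spin structure.

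\begin{theoremB}
Let $X^n$ be a connected non-compact manifold with compact boundary $Y$, equipped with a smooth map $f:X\to B$ and an $f$-spin structure. Let $F$ be a regular fiber of $f|_Y$ and suppose that either
\begin{enumerate}
\item[(i)] $n\equiv0$ mod $4$ and $\alpha(F)\neq0$, or
\item[(ii)] $n\equiv2$ mod $4$ and $\widehat A(F)\neq0$.
\end{enumerate}
Then $X$ admits no complete metric $g$ with $R_g\geq0$.
\end{theoremB}

Theorem B also answers Question \ref{q:ends} for many products.

\begin{corA}
Let $F$ be a closed simply connected manifold of dimension at least $5$. Suppose that $k+\dim F\equiv3$ mod $4$, or that $k$ is odd and $\dim F\equiv 0$ mod $4$. Then $B\times F\times[0,\infty)$ admits a complete metric of non-negative scalar curvature if and only if $F$ admits a psc metric.
\end{corA}

\noindent For example, let $F$ be one of Hitchin's exotic $9$-spheres with $\alpha(F)\neq0$. Then $\Sigma\times F\times[0,\infty)$ has no complete psc metric, while the homeomorphic manifold $\Sigma\times S^9\times[0,\infty)$ has one. We will see in Section \ref{s:A} that $T^2\times F\times[0,\infty)$ has one as well, so negative curvature cannot be relaxed to non-positive curvature.

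\begin{corB}
If $k\equiv1$ or $2$ mod $4$, then the total space of a rank $2$ vector bundle over $B^k$ admits no complete metric whose scalar curvature is non-negative outside a compact set.
\end{corB}

\noindent There is no restriction on the Euler class. For context, Corollary B shows that the statement in \cite[Section 7]{RS94} that $M\times\R^2$ has a complete psc metric for every closed $M$ cannot hold in that generality. Also, the associated disk bundle has a psc metric with totally geodesic boundary, obtained by making the fibers small round hemispheres. Chen \cite{Chen} asked how this property is related to the existence of a complete psc metric on the interior. Corollary B separates the two in all dimensions $n\geq4$ with $n\equiv0$ or $3$ mod $4$.

\subsection{Structure of the paper and further discussion}
Section \ref{s:back} collects the tools we use. Theorem B is proven in Section \ref{s:B}, except for an index computation which is postponed to the Appendix. The metrics in Theorem A are built in Section \ref{s:A}, and the corollaries are derived in Section \ref{s:cors}.

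Here is an outline of the proof of Theorem B. We work on the cover $\wt X$ induced by the universal cover of $B$. Non-negative scalar curvature at infinity implies that the Dirac equation on $\wt X$ can be solved with an energy estimate, apart from a defect of finite von Neumann dimension. This defect is distributed over $X$ as a finite measure, so very little of it lies far out in the end. Next, harmonic measures on the sphere at infinity of $\wt B$ provide $k$ functions on $\wt X$, and potential theory on $X$ provides one more. Their gradients obey a Hardy inequality, which takes the place of a positive lower bound on the scalar curvature. Together they map a region of $\wt X$ onto a large ball with fiber bordant to $F$, and an index argument shows that such a region carries a definite amount of the defect. The region depends on the choice of a frame of $\wt B$. Averaging over frames, we find one which carries almost none.

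Several ingredients are adapted from earlier work. Davaux \cite{Dav} combined $L^2$-index theory with Kato's inequality to relate scalar curvature to the spectrum of a cover. Equivariant families of boundary measures go back to Furstenberg \cite{Fur}, and our use of them is close in spirit to \cite{BCG}. The average over frames resembles Thurston's smearing of simplices. The index argument is a weighted variant of the band and cube inequalities in \cite{Zei,Ce,WXY}. Finally, the use of Ricci-flat generators in Section \ref{s:A} follows Petean \cite{Pet}.

We do not prove Theorem A for even $d$. Multiplying by a circle and applying Theorem B rules out the case where $d\equiv2$ mod $8$ and $\widehat A(F)$ is odd, but the other cases with $d$ even and $\alpha(F)\neq0$ remain open. The reason is that we place different weights on the two chiralities of spinors, and a chirality operator exists over $\R$ only when $4$ divides $n$ and over $\mathbb{C}$ only when $n$ is even. We expect that these restrictions come from the method.

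\section{Background}\label{s:back}

\subsection{Dirac operators and the $\alpha$-invariant}\label{s:dirac}
We refer to \cite[II.7, III.10, III.16]{LM} for this material. On a Riemannian spin $n$-manifold, $S$ denotes the $Cl_n$-linear spinor bundle and $D$ its Dirac operator. When working under hypothesis (ii), we replace $S$ by its complexification. For compactly supported sections we have the Lichnerowicz formula
\begin{equation}\label{e:lich}
\|Du\|^2=\|\nabla u\|^2+\tfrac14\int R_g|u|^2,
\end{equation}
where unadorned norms are $L^2$-norms. On a closed spin manifold $F^j$, the kernel of $D$ is a graded $Cl_j$-module whose class in $KO_j$ is $\alpha(F)$. This defines a ring homomorphism $\Omega_*^{Spin}\to KO_*$. The complexification of $\alpha(F)$ is non-zero exactly when $\widehat A(F)\neq0$. The circle and the $2$-torus, with the spin structures given by their Lie framings, have non-zero $\alpha$-invariant.

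The following is proven in the Appendix. We write $|d\Theta|$ for the Hilbert-Schmidt norm.

\begin{prop}\label{p:width}
Let $U$ be a Riemannian spin $n$-manifold without boundary, not necessarily complete. Let $\Theta:U\to\{x\in\R^m:|x|<r\}$ be a smooth proper map with a regular fiber $F$ satisfying \textup{(i)} or \textup{(ii)} of Theorem B. Suppose $V>0$ is a smooth function with $|d\Theta|^2\leq V$ and $A>0$ is a constant so that
\begin{equation}\label{e:two}
\|V^{1/2}\varphi\|\leq A\|D\varphi\|\quad\text{and}\quad\|\varphi\|\leq A\|V^{-1/2}D\varphi\|
\end{equation}
for all $\varphi\in C_c^\infty(U,S)$. Then $r\leq64\sqrt m\,A$.
\end{prop}

\subsection{Von Neumann dimension}\label{s:vn}
Let $\wt X\to X$ be a connected Riemannian cover with deck group $\Gamma$. Suppose $\wt X$ has a spin structure which $\Gamma$ preserves up to isomorphism. Each $\gamma\in\Gamma$ then has two lifts to $S$, differing by sign and commuting with $\nabla$ and $D$. The words \emph{invariant} and \emph{equivariant} refer to these lifts.

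Let $\mathcal N$ be a closed invariant subspace of a finite sum of copies of $L^2(\wt X,S)$, with orthogonal projection $\Pi$. The formula
\[
\wt\mu(U)=\Tr(1_U\Pi1_U)
\]
defines a $\Gamma$-invariant Borel measure on $\wt X$, which descends to a measure $\mu$ on $X$. The von Neumann dimension of $\mathcal N$ is $\dim_\Gamma\mathcal N=\mu(X)$. It is additive under orthogonal sums. A bounded equivariant map $\mathcal N\to\mathcal N'$ gives $\dim_\Gamma\mathcal N\leq\dim_\Gamma\mathcal N'$ if it is injective, and the reverse inequality if it has dense image. See \cite{At} and \cite[Chapter 1]{Lueck}.

\subsection{Hardy inequalities}
We will use the supersolution construction of Hardy weights, see \cite{DFP}.

\begin{lemma}\label{l:hardy}
Let $q$ be a smooth function and let $a,b$ be positive, locally Lipschitz, weak supersolutions of $-\Delta+q^2$ on an open set. For every Lipschitz function $w$ with compact support in this set,
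\[
\int|\nabla\log(a/b)|^2w^2\leq4\int\left(|\nabla w|^2+q^2w^2\right).
\]
\end{lemma}
\begin{proof}
Testing against $w^2/a$ gives $\int q^2w^2\geq\int\left(|\nabla\log a|^2w^2-2w\langle\nabla w,\nabla\log a\rangle\right)$. Average this with the same inequality for $b$ and add $\int|\nabla w|^2$ to both sides. With $Z=\frac12\nabla\log(ab)$, the right side becomes $\int\left(|\nabla w-wZ|^2+\frac14|\nabla\log(a/b)|^2w^2\right)$.
\end{proof}

\subsection{Negative curvature}\label{s:neg}
Scale $B$ so that its curvature is at most $-1$, and let $\p\wt B$ be the sphere at infinity of its universal cover. The following facts are standard, see \cite{BH}. Geodesic triangles in $\wt B$, including those with ideal vertices, are uniformly thin. If $\ell$ is the geodesic joining $\xi,\xi'\in\p\wt B$, comparison with the hyperbolic plane bounds the visual angle at $x\in\wt B$ by
\begin{equation}\label{e:angle}
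\angle_x(\xi,\xi')\leq4e^{-d(x,\ell)}.
\end{equation}
Every orbit of $\pi_1(B)$ in $\p\wt B$ is dense. Finally, if $\gamma_jx\to\xi$ and $\gamma_j^{-1}x\to\xi'$ with $\xi,\xi'\in\p\wt B$, then $\gamma_j\to\xi$ locally uniformly on $\p\wt B\setminus\{\xi'\}$.

\subsection{Surgery}
Let $(M,g)$ be psc and consider an embedded sphere of codimension at least $3$ in its interior, with trivialized normal bundle. The construction of Gromov-Lawson \cite{GL80}, see also \cite{SY79} and \cite[Section 3]{RS01}, produces a psc metric on the surgered manifold in two steps. First, within any given neighborhood of the sphere, $M$ is bent into a psc hypersurface of $M\times\R$ which ends in a Riemannian cylinder $\p N\times[0,\infty)$, where $N$ is a thin tube about the sphere. Second, the cylinder is cut at any desired length and closed by a psc cap. We need the following consequence.

\begin{lemma}\label{l:surgery}
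Surgery on a locally finite family of disjoint interior spheres of codimension at least $3$ preserves the existence of a complete psc metric.
\end{lemma}
\begin{proof}
Let $\rho$ be a proper $1$-Lipschitz function on $M$. Use disjoint, locally finite neighborhoods of the spheres. The projection from the bent hypersurface to $M$ is $1$-Lipschitz, so $\rho$ pulls back to a $1$-Lipschitz function. Make each cylinder longer than the oscillation of $\rho$ on $\p N$. Along the cylinder, interpolate linearly from $\rho$ to the constant $\min_{\p N}\rho$, and use this constant on the cap. The result is a proper $2$-Lipschitz function, so the new metric is complete.
\end{proof}

We will also use two classical theorems.

\begin{theorem}[\cite{GL80}, {\cite[proof of Theorem 4.1]{RS01}}]\label{t:bordism}
Let $Y$ be a closed connected spin manifold of dimension $d\geq5$ with fundamental group $\pi$. If its classifying map is bordant in $\Omega_d^{Spin}(B\pi)$ to a map from a non-empty closed manifold $Y'$, then $Y$ is obtained from $Y'$ by finitely many surgeries of codimension at least $3$.
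\end{theorem}

\begin{theorem}[\cite{GL80,St}]\label{t:stolz}
A closed simply connected manifold of dimension at least $5$ admits a psc metric unless it is spin with non-zero $\alpha$-invariant.
\end{theorem}

\section{Proof of Theorem B}\label{s:B}

Suppose, aiming for a contradiction, that $X$ has a complete metric with $R_g\geq0$. We call a closed spin manifold \emph{essential} if its $\alpha$-invariant is non-zero in case (i), or if its $\widehat A$-genus is non-zero in case (ii). Both invariants are additive under disjoint union.

We start with some reductions. By pulling back along a double cover of $B$ and keeping a component whose part of $F$ is essential, we may assume $E$ is oriented. Next, pull back the universal cover $\wt B\to B$ to $X$, and choose a component $\wt X$ whose part of the lifted fiber is essential. Let $\Gamma\subset\pi_1(B)$ be its stabilizer and $\wt f:\wt X\to\wt B$ the lifted map. The restriction of $\wt f$ to $\p\wt X$ is proper, so all its regular fibers are bordant and hence non-empty. It is therefore surjective, and $\Gamma$ acts cocompactly on $\wt B$. Replacing $B$ by $\wt B/\Gamma$, we may assume $\Gamma=\pi_1(B)$. The pull-back of $E$ to $\wt B$ has a unique spin structure, so $\wt X$ acquires a spin structure as in Section \ref{s:vn}.

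Finally, replace $X$ by its double and smooth the metric near $Y$. From now on,
\[
X=X_-\cup_YX_+
\]
is complete, connected, and without boundary, and $R_g\geq0$ outside a compact set. We use the same symbol for a function on $X$ and its lift, and write $\wt K$ for the preimage in $\wt X$ of $K\subset X$.

Fix $q\in C_c^\infty(X)$, not identically zero, with $\frac14R_g+q^2\geq0$. For $u\in C_c^\infty(\wt X,S)$, set
\[
\|u\|_H^2=\|Du\|^2+\|qu\|^2 .
\]
By \eqref{e:lich}, we have $\|\nabla u\|\leq\|u\|_H$. Moreover, for each compact $K\subset X$ there is a constant $C_K$ with
\begin{equation}\label{e:local}
\int_{\wt K}|u|^2\leq C_K\|u\|_H^2 .
\end{equation}
Indeed, the function $w(x)=(\sum_{p\mapsto x}|u(p)|^2)^{1/2}$ on $X$ satisfies $\|\nabla w\|\leq\|\nabla u\|$ and $\|qw\|=\|qu\|$, and one applies the Poincar\'e inequality on a connected compact domain containing $K$ and the support of $q$. Consequently, the completion $H$ of $C_c^\infty(\wt X,S)$ in this norm is a space of locally square integrable sections. The map $u\mapsto(Du,qu)$ identifies $H$ with a closed invariant subspace of $L^2\oplus L^2$.

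\begin{lemma}\label{l:defect}
There is a finite measure $\mu$ on $X$, with lift $\wt\mu$, having the following property. If $U\subset\wt X$ is open with $\wt\mu(U)\leq\frac12$ and $\varphi\in C_c^\infty(U,S)$, then there exists $u\in H$ with
\[
\|u\|_H\leq\sqrt2\|\varphi\|\quad\text{and}\quad\langle D\varphi,u\rangle_{L^2}\geq\tfrac12\|\varphi\|^2.
\]
\end{lemma}
\begin{proof}
Let $K$ be a smooth compact domain containing the support of $q$ in its interior. By \eqref{e:local}, there is a constant $C>0$ so that $\|\nabla(qu)\|^2\leq C\|u\|_H^2$. Let $P$ be the spectral projection for $[0,2C]$ of $\nabla^*\nabla$ on $\wt K$ with Dirichlet conditions. Elliptic estimates bound the Schwartz kernel of $P$, so its image has finite von Neumann dimension, say $d_0$. Since $\|(1-P)qu\|^2\leq\frac12\|u\|_H^2$, we find
\begin{equation}\label{e:coercive}
\|u\|_H^2\leq2\|Du\|^2+2\|Pqu\|^2\qquad\text{for all }u\in H.
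\end{equation}
Let $H_0=\{u\in H:Pqu=0\}$. By \eqref{e:coercive}, $DH_0$ is closed in $L^2$. Let $\mathcal N$ be its orthogonal complement, with projection $\Pi$ and measure $\mu$ as in Section \ref{s:vn}.

To see that $\mu$ is finite, consider $\mathcal N_0=(DH)^\perp\subset\mathcal N$, which is the $L^2$-kernel of $D$. Since $\wt X$ is complete, there are compactly supported cutoff functions tending to $1$ whose gradients tend uniformly to $0$. These show that $\mathcal N_0\subset H$. By \eqref{e:coercive}, the map $Pq$ is injective on $\mathcal N_0$, and so $\dim_\Gamma\mathcal N_0\leq d_0$. Meanwhile, $Pq$ is injective on $H\ominus H_0$, and $\Pi D$ maps $H\ominus H_0$ onto a dense subspace of $\mathcal N\ominus\mathcal N_0$. Hence $\mu(X)=\dim_\Gamma\mathcal N\leq2d_0$.

Given $\varphi$, choose $u\in H_0$ with $Du=(1-\Pi)\varphi$. The first inequality follows from \eqref{e:coercive}. Since the norm of a positive operator is at most its trace, $\|\Pi\varphi\|^2\leq\wt\mu(U)\|\varphi\|^2$. Therefore
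\[
\langle D\varphi,u\rangle_{L^2}=\langle\varphi,Du\rangle_{L^2}=\|\varphi\|^2-\|\Pi\varphi\|^2\geq\tfrac12\|\varphi\|^2.\qedhere
\]
\end{proof}

The next two lemmas supply the components of the map to which we will apply Proposition \ref{p:width}.

\begin{lemma}\label{l:radial}
Let $L>0$ and let $K\subset X$ be compact. There is a bounded connected open set $\Omega\supset K$ with smooth boundary and a Lipschitz function $t:X\to\R$, smooth on $\Omega$, such that
\begin{enumerate}
\item $t<-2L$ on $K$ and $t=3L$ outside $\Omega$;
\item $\int_{\wt X}|\nabla t|^2|u|^2\leq8\|u\|_H^2$ for all $u\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exhaust $X$ by bounded connected smooth open sets $\Omega_j$ containing $K$ and the support of $q$. Let $G_j$ solve $(-\Delta+q^2)G_j=q^2$ on $\Omega_j$ with zero boundary values, and extend it by zero. By the maximum principle, $0<G_j\leq1$ on $\Omega_j$ and the $G_j$ increase. They converge locally uniformly to a positive solution $G$ on $X$.

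The function $G-G_j$ solves the homogeneous equation on $\Omega_j$ and equals $G$ elsewhere, so it is positive. It is a weak supersolution of $-\Delta+q^2$ on $X$ because $(-\Delta+q^2)G_j\leq q^2$ weakly. For large $j$, the function
\[
t=3L+\log\frac{G-G_j}{G}
\]
satisfies (1) with $\Omega=\Omega_j$. For compactly supported $u$, Kato's inequality shows that $w=|u|$ satisfies $\int(|\nabla w|^2+q^2w^2)\leq2\|u\|_H^2$. Now (2) follows from Lemma \ref{l:hardy} on $\wt X$ and density.
\end{proof}

\begin{lemma}\label{l:measures}
Let $\Omega\subset X$ be a bounded smooth open set with $\wt\Omega$ connected. There are probability measures $\nu_p$ on $\p\wt B$, for $p\in\wt\Omega$, such that
\begin{enumerate}
\item $\nu_{\gamma p}=\gamma_*\nu_p$ for all $\gamma\in\Gamma$;
\item $p\mapsto\nu_p(A)$ is positive and harmonic for every Borel set $A$ with non-empty interior;
\item if $\wt f(p_j)\to\xi\in\p\wt B$, then $\nu_{p_j}\to\delta_\xi$ weakly.
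\end{enumerate}
\end{lemma}
\begin{proof}
Extend the metric of $\overline\Omega$ smoothly to its double $Z$. The folding map induces a connected $\Gamma$-cover $\wt Z\supset\wt\Omega$. The equivariant measurable maps from $\wt Z$ to the probability measures on $\p\wt B$ form a non-empty, convex, weak-$*$ compact subset of the dual of $L^1(\wt Z;C(\p\wt B))$. The heat semigroup of $\wt Z$ acts on this set by commuting continuous affine maps, and so has a fixed point $\nu$ by the Markov-Kakutani theorem. After altering $\nu$ on a null set, $p\mapsto\int\psi\,d\nu_p$ is harmonic for every continuous $\psi$, and hence for every bounded Borel $\psi$.

Harnack's inequality gives $\nu_p\leq e^{Cd(p,p')}\nu_{p'}$. In particular, the support of $\nu_p$ does not depend on $p$. It is $\Gamma$-invariant and so equals $\p\wt B$. This proves (1) and (2).

Next we show that $\nu_p$ has no atoms. The mass of the largest atom of $\nu_p$ is a continuous function on $Z$. Suppose its maximum $m_0$ is positive, say $\nu_{p_0}(\{\xi\})=m_0$. The harmonic function $p\mapsto\nu_p(\{\xi\})$ attains its maximum and is therefore constant. By (1), every point in the infinite orbit of $\xi$ is then an atom of $\nu_{p_0}$ with mass $m_0$, which is impossible.

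For (3), write $p_j=\gamma_jp_j'$ with $p_j'$ in a compact set, so that $\nu_{p_j'}\leq C\nu_{p_0}$ for a fixed $p_0$. For $x\in\wt B$ we have $\gamma_jx\to\xi$, and it suffices to treat subsequences along which $\gamma_j^{-1}x$ tends to some $\xi'$. Small neighborhoods of $\xi'$ have uniformly small $\nu_{p_j'}$-measure, and $\gamma_j\to\xi$ uniformly on their complements. Thus $\nu_{p_j}=(\gamma_j)_*\nu_{p_j'}\to\delta_\xi$.
\end{proof}

Let $v_0,\dots,v_k\in\R^k$ be the unit vertices of a regular simplex centered at the origin. Fix a Borel partition $A_0,\dots,A_k$ of $S^{k-1}$ so that $v_i$ is a nearest vertex to each point of $A_i$. Then
\begin{equation}\label{e:cells}
\langle\xi,v_i\rangle\geq\tfrac1k\ \text{ for }\xi\in\overline{A_i},\qquad\overline{A_0}\cap\dots\cap\overline{A_k}=\emptyset .
\end{equation}
Let $\mathcal F$ be the orthonormal frame bundle of $\wt B$. We give it the measure $de$ formed from the volume of $\wt B$ and the Haar probability measure on the fibers. A frame $e\in\mathcal F$ identifies $S^{k-1}$ with $\p\wt B$, and we write $A_i^e\subset\p\wt B$ for the image of $A_i$.

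\begin{lemma}\label{l:frames}
There is a constant $C_B$ so that every probability measure $\nu$ on $\p\wt B$ satisfies
\[
\int_{\mathcal F}\prod_{i=0}^k\nu(A_i^e)\,de\leq C_B .
\]
\end{lemma}
\begin{proof}
In this proof, constants depend only on $B$. By Fubini's theorem, it suffices to fix $\xi_0,\dots,\xi_k\in\p\wt B$ and bound the measure of the set of frames $e$ with $\xi_i\in A_i^e$ for all $i$. We may assume the $\xi_i$ are distinct, as the set is otherwise empty. By \eqref{e:cells} and compactness, there is a $\beta>0$ so that, seen from the base point $x$ of such a frame, two of the $\xi_i$ are at least an angle $\beta$ apart. Summing over pairs, we may assume these are $\xi_0$ and $\xi_1$. By \eqref{e:angle}, $x$ lies within a distance $C_1$ of the geodesic $\ell$ from $\xi_0$ to $\xi_1$.

Since $k\geq2$, there is a third point $\xi_2$. Parameterize $\ell$ by arclength so that the ray from $\ell(0)$ to $\xi_2$ is perpendicular to $\ell$. For $s\geq0$, the point $\ell(s)$ has distance at least $s$ from the rays joining $\ell(0)$ to $\xi_0$ and to $\xi_2$. By thinness of triangles, it has distance at least $s-C_2$ from the geodesic joining $\xi_0$ to $\xi_2$. If $d(x,\ell(s))\leq C_1$, then \eqref{e:angle} gives $\angle_x(\xi_0,\xi_2)\leq C_3e^{-|s|}$. For $s\leq0$, the same bound holds for $\angle_x(\xi_1,\xi_2)$.

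The boundaries of the $A_i$ lie in finitely many hyperplanes. So two directions at angle $\varepsilon$ fall in different cells for a set of frames at $x$ of Haar measure at most $C_4\varepsilon$. The $C_1$-neighborhood of each segment $\ell([j,j+1])$ has bounded volume, and thus the measure in question is at most $C_5\sum_{j\in\Z}e^{-|j|}$.
\end{proof}

\noindent{\bf Proof of Theorem B:}
Set $L=1000(k+1)^{3/2}$. Up to scale, the only linear relation among the $v_i$ is $\sum v_i=0$. Hence there is a $\delta>0$, depending only on $k$, so that positive numbers $\sigma_0,\dots,\sigma_k$ with sum $1$ satisfy
\begin{equation}\label{e:delta}
\Big|\sum_i(\log\sigma_i)v_i\Big|\leq2L\quad\Longrightarrow\quad\min_i\sigma_i\geq\delta .
\end{equation}
Let $\mu$ be the measure from Lemma \ref{l:defect}. Choose a connected compact domain $K$, containing $Y$ and the support of $q$, so large that $\pi_1(K)\to\Gamma$ is onto and
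\begin{equation}\label{e:far}
C_B\,\mu(X\setminus K)<\tfrac12\delta^{k+1}\vol(B).
\end{equation}
Let $\Omega$ and $t$ be given by Lemma \ref{l:radial}, and let $\nu_p$ be given by Lemma \ref{l:measures}. For a frame $e$, define on $\wt\Omega$
\[
\sigma_i^e(p)=\nu_p(A_i^e),\qquad\theta^e=\sum_{i=0}^k(\log\sigma_i^e)v_i,\qquad\Theta^e=(t,\theta^e)\in\R^{k+1},
\]
and set
\[
U^e=\{p\in\wt\Omega\cap\wt{X_+}:|\Theta^e(p)|<2L\}.
\]
The open set $U^e$ lies over $W=X_+\cap\{|t|\leq2L\}$, a compact subset of $\Omega\setminus K$.

\begin{claim}\label{c:small}
There is a frame $e$ with $\wt\mu(U^e)\leq\frac12$.
\end{claim}
\begin{proof}
Let $\mathcal F_0\subset\mathcal F$ and $W_0\subset\wt W$ be measurable fundamental domains for $\Gamma$. Notice that $\sigma_i^{\gamma e}(\gamma p)=\sigma_i^e(p)$. Using \eqref{e:delta}, this invariance, and Lemma \ref{l:frames},
\begin{align*}
\delta^{k+1}\int_{\mathcal F_0}\wt\mu(U^e)\,de
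&\leq\int_{\mathcal F_0}\int_{\wt W}\prod_i\sigma_i^e\,d\wt\mu\,de\\
&=\int_{W_0}\int_{\mathcal F}\prod_i\sigma_i^e\,de\,d\wt\mu\leq C_B\,\mu(W).
\end{align*}
Since $\mathcal F_0$ has measure $\vol(B)$, the claim follows from \eqref{e:far}.
\end{proof}

We fix this frame, denote its base point by $o$, and drop $e$ from the notation.

\begin{claim}\label{c:fiber}
The set $U$ is relatively compact, the map $\Theta:U\to\{|x|<2L\}$ is proper, and its regular fibers are essential.
\end{claim}
\begin{proof}
Use the frame to define two more maps to $\R^k$,
\[
z=\sum_i\sigma_iv_i,\qquad h=\exp_o^{-1}\circ\wt f .
\]
Any sequence leaving all compact subsets of $\wt W$ has a subsequence along which $\wt f$ tends to some $\xi\in\p\wt B=S^{k-1}$. Along it, $|h|\to\infty$ and $h/|h|\to\xi$. By Lemma \ref{l:measures}, also $\sigma_i\to0$ whenever $\xi\notin\overline{A_i}$. It follows from \eqref{e:cells} and \eqref{e:delta} that, outside a compact subset of $\wt W$,
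\begin{equation}\label{e:infinity}
|\theta|>2L,\qquad|h|\geq1,\qquad\langle z,h\rangle\geq\tfrac1{2k}|h| .
\end{equation}
The first inequality gives the first two assertions.

Let $c$ be a regular value of $t$ near $0$ and put $Y'=X_+\cap\{t=c\}$. The compact manifold $X_+\cap\{t\leq c\}$ is a cobordism from $Y$ to $Y'$ over $B$. Hence the regular fibers of $h|_{\wt{Y'}}$ are spin bordant to $F$, up to orientation. Since $\langle v_i,v_j\rangle=-1/k$ for $i\neq j$, we have
\[
\langle z,\theta\rangle=\frac1k\sum_{i<j}(\sigma_i-\sigma_j)(\log\sigma_i-\log\sigma_j)\geq0 .
\]
Together with \eqref{e:infinity}, this shows that the linear homotopies from $\theta$ to $z$ and from $z$ to $h$ stay a fixed distance from $0$ outside a compact subset of $\wt{Y'}$. For a small common regular value $y$, they give a compact normally framed cobordism in $\wt{Y'}\times[0,1]$ from $\Theta^{-1}(c,y)$ to $h^{-1}(y)\cap\wt{Y'}$. Thus $\Theta^{-1}(c,y)$ is essential.
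\end{proof}

It remains to verify \eqref{e:two}. Let $\eta$ be the piecewise linear function of $t$ which equals $1$ for $t\leq2L$ and $0$ for $t\geq2L+1$. Its support lies in $\Omega$. For $u\in C_c^\infty(\wt X,S)$, apply Lemma \ref{l:hardy} on $\wt\Omega$ with zero potential, $a=\sigma_i$, $b=1$, and $w=\eta|u|$. Using Lemma \ref{l:radial},
\[
\int_U|\nabla\log\sigma_i|^2|u|^2\leq8\|\nabla u\|^2+8\int|\nabla t|^2|u|^2\leq72\|u\|_H^2 .
\]
We have $|d\Theta|^2\leq|\nabla t|^2+(k+1)\sum_i|\nabla\log\sigma_i|^2$. Set $V=|d\Theta|^2+\varepsilon$, where $\varepsilon>0$ is chosen by \eqref{e:local} so that $\varepsilon\int_U|u|^2\leq\|u\|_H^2$. Since $9+72(k+1)^2\leq81(k+1)^2$, we obtain
\begin{equation}\label{e:V}
\|V^{1/2}u\|_{L^2(U)}\leq9(k+1)\|u\|_H ,
\end{equation}
and this extends to all $u\in H$ by density.

Let $\varphi\in C_c^\infty(U,S)$. Since $q$ vanishes on $U$, inequality \eqref{e:V} gives $\|V^{1/2}\varphi\|\leq9(k+1)\|D\varphi\|$. By Claim \ref{c:small}, we may take $u$ as in Lemma \ref{l:defect}, and then
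\[
\tfrac12\|\varphi\|^2\leq\|V^{-1/2}D\varphi\|\,\|V^{1/2}u\|_{L^2(U)}\leq9\sqrt2(k+1)\|V^{-1/2}D\varphi\|\,\|\varphi\| .
\]
So \eqref{e:two} holds with $A=27(k+1)$. By Claim \ref{c:fiber} and Proposition \ref{p:width}, we conclude $2L\leq1728(k+1)^{3/2}$. This contradicts the choice of $L$ and proves Theorem B.

\section{Proof of Theorem A}\label{s:A}

We first show that the answer to Question \ref{q:ends} behaves well under surgery on the cross-section.

\begin{prop}\label{p:ends}
Let $Y'$ be a closed $d$-manifold, possibly disconnected, and let $Y$ be obtained from $Y'$ by a surgery of codimension at least $3$. If $Y'\times[0,\infty)$ admits a complete psc metric, then so does $Y\times[0,\infty)$.
\end{prop}
\begin{proof}
Say the surgery is along $S^j\subset Y'$ with $d-j\geq3$. Let $C$ be its trace, a cobordism from $Y'$ to $Y$, and let $\overline C$ be the reversed cobordism. The manifold $C\cup_Y\overline C$ results from $Y'\times[0,1]$ by surgery on $S^j\times\{\frac12\}$, which has codimension $d-j+1$. Performing this surgery in each $Y'\times[i,i+1]$ and using Lemma \ref{l:surgery}, we obtain a complete psc metric on
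\[
C\cup_Y\overline C\cup_{Y'}C\cup_Y\overline C\cup_{Y'}\cdots .
\]
In the same way, $\overline C\cup_{Y'}C$ results from $Y\times[0,1]$ by surgery on the belt sphere $S^{d-j-1}\times\{\frac12\}$. This is undone by a surgery on a $(j+1)$-sphere, which has codimension $d-j\geq3$. Undoing it in every copy of $\overline C\cup_{Y'}C$ and using Lemma \ref{l:surgery} again yields a complete psc metric on $C\cup_Y(Y\times[0,\infty))$. Now restrict it to $Y\times[0,\infty)$.
\end{proof}

\noindent{\bf Proof of Theorem A:}
Clearly (1) implies (2). If $d$ is odd and $\alpha(F)\neq0$, then $d\equiv3$ mod $8$, and case (i) of Theorem B applies to $Y\times[0,\infty)$. So (2) implies (3). For the remaining implication, let $d\geq5$ be arbitrary and assume $\alpha(F)=0$.

\begin{claim}\label{c:rep}
The class $[Y,f]\in\Omega_d^{Spin}(\Sigma)$ is represented by a closed manifold $Y'$ which has a metric of non-negative scalar curvature.
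\end{claim}
\begin{proof}
For $j\geq3$, every class in $\Omega_j^{Spin}$ with vanishing $\alpha$-invariant has a psc representative. Indeed, such a class is zero if $j=3$ or $4$. If $j\geq5$, it has a simply connected representative and Theorem \ref{t:stolz} applies. On the other hand, each non-zero group $KO_j$ is generated by the $\alpha$-invariant of a Ricci-flat manifold $J^a\times Q$. Here $J$ is one of Joyce's $8$-manifolds \cite{Joy} with holonomy $Spin(7)$, which has $\widehat A(J)=1$, and $Q$ is a point, $S^1$, $T^2$, or K$3$. It follows that every class in $\Omega_j^{Spin}$, $j\geq3$, has a representative of non-negative scalar curvature.

Give $\Sigma$ a spin structure. The difference $[Y,f]-[F\times\Sigma\to\Sigma]$ has null-bordant fiber, and so comes from the $1$-skeleton of $\Sigma$, a wedge of circles. Therefore
\[
[Y,f]=[F\times\Sigma]+\sum_i[N_i\times S^1]+[N_0],
\]
where $N_i\times S^1$ projects to the $i$th circle and $N_0$ maps to a point. We may take $N_0$ and each $N_i$ to have non-negative scalar curvature. We may also replace $F$ by a bordant psc manifold, and after shrinking its metric the product with $\Sigma$ is psc.
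\end{proof}

Adding a sphere if necessary, we assume $Y'$ is non-empty. Let $g'$ be a metric on $Y'$ with $R_{g'}\geq0$. For $0<a<\frac2{d+1}$, the metric $ds^2+(1+s)^{2a}g'$ on $Y'\times[0,\infty)$ is complete and has scalar curvature
\[
\frac{R_{g'}}{(1+s)^{2a}}+\frac{da\,\big(2-(d+1)a\big)}{(1+s)^2}>0 .
\]
Since $\Sigma$ is the classifying space of $\pi_1(Y)$, Theorem \ref{t:bordism} shows that $Y$ is obtained from $Y'$ by surgeries of codimension at least $3$. Proposition \ref{p:ends} now gives (1), and Theorem A is proven.

\medskip

If $\Sigma$ is replaced by $T^2$, the proof of Claim \ref{c:rep} only needs $F$ to be bordant to a manifold of non-negative scalar curvature, which is always the case. So $Y\times[0,\infty)$ has a complete psc metric for every closed spin manifold $Y$ of dimension at least $5$ with fundamental group $\Z^2$. This justifies the remark following Corollary A.

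\section{Proof of Corollaries A and B}\label{s:cors}

In both proofs, $E$ is a vector bundle over $B$ together with a trivialization of $TB\oplus E$.

\medskip

\noindent{\bf Proof of Corollary A:}
If $F$ has a psc metric, then shrinking it makes the product metric on $B\times F\times[0,\infty)$ psc. Otherwise, Theorem \ref{t:stolz} shows that $F$ is spin with $\alpha(F)\neq0$. Let $f$ be the projection to $B$. The spin structure of $F$ and the trivialization of $TB\oplus E$ define an $f$-spin structure on $B\times F\times[0,\infty)$ which induces the given spin structure on the fiber $F$. If $k+\dim F\equiv3$ mod $4$, case (i) of Theorem B applies. In the remaining case, $k+\dim F\equiv1$ mod $4$ and $4$ divides $\dim F$. Then $\widehat A(F)\neq0$ and case (ii) applies.

\medskip

\noindent{\bf Proof of Corollary B:}
Suppose such a metric exists. Passing to a double cover, we may assume the plane bundle is oriented. Let $X$ be the complement of a large open disk bundle, so that $X$ is complete with $R_g\geq0$, and let $f:X\to B$ be the projection. The radial and rotational vector fields give $TX\cong\R^2\oplus f^*TB$, and hence a trivialization of $TX\oplus f^*E$. The resulting $f$-spin structure induces the Lie framing on the circle fiber $F$ of $\p X\to B$, so $\alpha(F)\neq0$. Notice that Theorem B does not ask for this structure to extend over the zero section.

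If $k\equiv2$ mod $4$, then $4$ divides $\dim X$ and we have a contradiction to Theorem B. If $k\equiv1$ mod $4$, consider instead the Riemannian product $X\times S^1$, with the Lie framing on the new circle. Its dimension is divisible by $4$ and its fiber is the Lie-framed torus, which has non-zero $\alpha$-invariant. This again contradicts Theorem B.

\appendix
\section{}

Here we prove Proposition \ref{p:width}. The plan is to construct an invertible Callias-type operator whose index is $\pm\alpha(F)$, or its complexification in case (ii).

We begin with notation. Write $c$ for left Clifford multiplication on $S$ and $\epsilon$ for its $\Z/2$-grading. Composing $\epsilon$ with right multiplication by the generators of $Cl_n$ gives parallel, odd, self-adjoint involutions $J_1,\dots,J_n$. They anticommute with each other and with every $c(v)$. Suppose an odd self-adjoint Fredholm operator anticommutes with $J_{m+1},\dots,J_n$. Its kernel is then a graded $Cl_{n-m}$-module, and the class of this module in $KO_{n-m}$, or in complex $K$-theory in case (ii), is its index. The index is a homotopy invariant \cite[III.10]{LM}.

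We also need the chirality operator. Put $\omega=c(e_1)\cdots c(e_n)$ in case (i) and $\omega=\sqrt{-1}\,c(e_1)\cdots c(e_n)$ in case (ii), where $e_1,\dots,e_n$ is an oriented orthonormal frame. By the assumption on $n$, this is a parallel self-adjoint involution which anticommutes with $D$ and commutes with $\epsilon$ and each $J_j$. Let $S^\pm$ be its eigenbundles.

\begin{proof}[Proof of Proposition \ref{p:width}]
Suppose $r>64\sqrt m\,A$. Choose a regular value $r'\in(r/2,r)$ of $|\Theta|$ and attach a half-infinite cylinder to the boundary of the compact manifold $\{|\Theta|\leq r'\}$. On the resulting manifold $\widehat U$, choose a metric, a map $\Theta$, and a positive function $V$ which agree with the given ones on $U_0=\{|\Theta|<r/2\}$ and are translation invariant outside a compact set. We may arrange that $|\Theta|\geq r/2$ outside $U_0$ and, by taking $V$ large there, that $|d\Theta|^2\leq V$ everywhere.

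Define
\[
\mathcal D=\begin{cases}D\,V^{-1/2}&\text{ on }S^+\\ V^{-1/2}D&\text{ on }S^-,\end{cases}
\qquad\qquad
\mathcal B_\kappa=\mathcal D+\kappa\sum_{j=1}^m\Theta_jJ_j .
\]
The operator $\mathcal D$ is elliptic, odd, and formally self-adjoint. It anticommutes with every $J_j$ and satisfies $[\mathcal D,\psi]=V^{-1/2}c(d\psi)$ for functions $\psi$. Since its coefficients are translation invariant at infinity, $\mathcal B_\kappa$ is self-adjoint on the Sobolev space $H^1(\widehat U,S)$. It is odd and anticommutes with $J_{m+1},\dots,J_n$. Expanding the square,
\begin{equation}\label{e:square}
\|\mathcal B_\kappa\varphi\|^2\geq\|\mathcal D\varphi\|^2+\kappa^2\big\||\Theta|\varphi\big\|^2-\kappa\sqrt m\|\varphi\|^2 .
\end{equation}

We first show that $\mathcal B_\kappa$ is invertible for $\kappa=\kappa_0:=8/(Ar)$. By \eqref{e:two}, sections with compact support in $U_0$ satisfy $\|\varphi\|\leq A\|\mathcal D\varphi\|$. Let $\chi$ be the piecewise linear function of $|\Theta|$ which is $1$ for $|\Theta|\leq r/8$ and $0$ for $|\Theta|\geq3r/8$. Then $|d\chi|\leq4V^{1/2}/r$ and $1-\chi\leq8|\Theta|/r$. For any $\varphi\in H^1$,
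\[
\|\varphi\|\leq\|\chi\varphi\|+\|(1-\chi)\varphi\|\leq A\|\mathcal D\varphi\|+\frac{4A}r\|\varphi\|+A\kappa_0\big\||\Theta|\varphi\big\| .
\]
As $4A/r\leq\frac12$, the first two terms on the right of \eqref{e:square} add up to at least $\|\varphi\|^2/(8A^2)$. Our assumption on $r$ says that $\kappa_0\sqrt m<1/(8A^2)$. So $\mathcal B_{\kappa_0}$ is invertible and its index vanishes.

Now we compute the index in a second way. For $\kappa\geq\kappa_0$, we have $\kappa^2r^2/4>\kappa\sqrt m$. By \eqref{e:square}, $\mathcal B_\kappa$ is then bounded below on sections supported outside $\overline{U_0}$, and is therefore Fredholm. Once $\kappa$ is large, the same estimate shows that the operator stays Fredholm as we move $\mathcal D$ linearly to $D$. Compactly supported deformations of $\Theta$ and the metric also preserve the index. We may therefore assume that $\Theta^{-1}(0)=F$ and that $F$ has a neighborhood isometric to a product of $F$ with a Euclidean ball, on which $\Theta$ is the projection $x$ to the ball. It remains to find the index of $D+\kappa\sum\Theta_jJ_j$ for large $\kappa$, which we do by Witten's localization \cite{Wit}.

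On $F\times\R^m$, this operator is the sum of the part $D'$ of $D$ tangent to $F$ and
\[
T=\sum_{j=1}^m\big(c(\p_j)\p_j+\kappa x_jJ_j\big).
\]
These two operators anticommute, and
\[
T^2=-\Delta_{\R^m}+\kappa^2|x|^2+\kappa\sum_{j=1}^mc(\p_j)J_j .
\]
The $c(\p_j)J_j$ are commuting self-adjoint involutions. Let $S_0\to F$ be the subbundle on which they all equal $-1$. The kernel of $T$ consists of the sections $e^{-\kappa|x|^2/2}s$ with $s$ a section of $S_0$, and $T^2\geq2\kappa$ on its orthogonal complement. The bundle $S_0$ is graded, has rank $2^{n-m}$, and is preserved by $c(TF)$ and $J_{m+1},\dots,J_n$. These generate a full matrix algebra of size $2^{n-m}$. Hence $S_0$ is the $Cl_{n-m}$-linear spinor bundle of $F$, up to reversing the grading, and $D'$ acts on it as the Dirac operator $D_F$. It follows that the model operator has kernel isomorphic to $\ker D_F$, and that the rest of its spectrum avoids an interval $(-2\lambda,2\lambda)$ with $\lambda>0$ independent of $\kappa\geq1$.

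On $\widehat U$, outside any fixed neighborhood of $F$, the square of our operator is bounded below by $C^{-1}\kappa^2-C\kappa$. So its spectral subspace for $[-\lambda,\lambda]$ concentrates at $F$ as $\kappa\to\infty$, as does the kernel of the model. Multiplying by a fixed cutoff function and projecting gives maps in both directions between these two spaces, and for large $\kappa$ both maps are injective. They are thus isomorphic graded $Cl_{n-m}$-modules. The non-zero eigenvalues contribute nothing to the index class, since the sign of the operator supplies an extra Clifford generator on their eigenspaces.

We conclude that the index is $\pm\alpha(F)$ in case (i) and the complexification of $\pm\alpha(F)$ in case (ii). In either case it is non-zero, which is a contradiction.
\end{proof}

\end{document}
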